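\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bbold,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vtau}{\boldsymbol{\tau}}

\begin{document}

\title{Quantum Landau-Lifshitz-Gilbert dynamics with the correct classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Landau-Lifshitz-Gilbert (q-LLG) equation of [Phys.~Rev.~Lett.~{\bf 133}, 266704 (2024)] reproduces classical LLG dynamics for one spin in a field, and has been argued to do so for interacting spins of large length $s$. We prove that it does not. Every nonzero bilinear coupling spoils the limit for almost all initial spin directions, and no equation built from the state and the Hamiltonian alone has this limit in general. We then give a master equation that does. It conserves the spectrum of the density operator, allows entanglement, and makes every local moment obey Gilbert's damping law exactly. For coherent initial states, its moments follow LLG with an error of order $1/(zs)$ at fixed time, $z$ being the coordination number, uniformly in the number of spins and in the damping. For the Heisenberg dimer we find the large-spin limit of q-LLG exactly; it relaxes algebraically where LLG relaxes exponentially. For $s=\frac12$, the new equation still drives an antiferromagnetic dimer into the singlet state.
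\end{abstract}

\maketitle

\textit{Introduction.---} Classical magnetic moments precess and relax according to the Landau-Lifshitz (LL) \cite{landau35} or Landau-Lifshitz-Gilbert (LLG) \cite{gilbert04} equation. Wieser \cite{wieser13} gave the former a quantum counterpart (q-LL), which for pure states is Gisin's equation \cite{gisin81}. Liu \textit{et al.} \cite{liu24} did the same for the latter with the q-LLG equation ($\hbar=1$)
\begin{equation}
\dot\varrho=i[\varrho,H]+i\kappa[\varrho,\dot\varrho].
\label{eq:qllg}
\end{equation}
They showed that it conserves the spectrum of $\varrho$ and takes the LLG form for one spin in a field. For coupled spins, they reported numerical indications that LLG is approached as the spin $s$ grows. Later work has addressed the relation to q-LL \cite{liu26}, the long-time behavior \cite{ataei26a,ataei26b}, and higher-order extensions \cite{azimi26}.

Two recent papers take up the classical limit. Miranda and Sj\"oqvist \cite{miranda26} recover it within a product ansatz, which excludes entanglement. Ataei \textit{et al.} \cite{ataei26c} conclude that it holds for Eq.~\eqref{eq:qllg} itself. In their normalization, however, the effective fields are $O(1/s)$ and the estimates reach times $O(\ln s)$, during which the spins turn through a vanishing angle. For motion through finite angles, the proofs we know of concern undamped spins \cite{frohlich07,mori18}.

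Here, we settle the question for finite angles. We prove that Eq.~\eqref{eq:qllg} has the wrong classical limit as soon as the spins interact, and that the obstruction extends to all basis-independent equations. We then construct a quantum LLG equation on the full many-body state space and prove that it converges to LLG, with an explicit error bound. All results are analytical. Formal statements and proofs are in the Supplemental Material below.

To fix the setting, consider $N$ spins of length $s$ with
\begin{equation}
H=-\sum_k\vb_k\cdot\vS_k+\frac1{2s}\sum_{k,l}\vS_k\cdot J_{kl}\vS_l .
\label{eq:H}
\end{equation}
The real $3\times3$ matrices $J_{kl}=J_{lk}^T$, with $J_{kk}=0$, contain Heisenberg, Dzyaloshinskii-Moriya (DM), and anisotropic exchange. The factor $1/s$ keeps the precession frequencies finite as $s\to\infty$. We set $b=\max_k|\vb_k|$ and
\begin{equation}
\Lambda=\max_k\sum_l\|J_{kl}\|,\qquad
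z=\frac{\Lambda^2}{\max_k\sum_l\|J_{kl}\|^2},
\end{equation}
with $\|\cdot\|$ the operator norm. On a regular lattice with equal bonds, $z$ is the coordination number. The classical counterpart consists of unit vectors $\vn_k$ with energy $h=-\sum_k\vb_k\cdot\vn_k+\frac12\sum_{k,l}\vn_k\cdot J_{kl}\vn_l$. They obey the LLG equation
\begin{equation}
\dot\vn_k=\vn_k\times\vB_k(\vn)-\alpha\,\vn_k\times\dot\vn_k ,
\label{eq:llg}
\end{equation}
where $\vB_k(\vn)=\vb_k-\sum_lJ_{kl}\vn_l$. We write $\lambda=\alpha/(1+\alpha^2)$ for the LL damping rate, $\ket\vn$ for the product of spin coherent states pointing along the $\vn_k$, and $\vm_k=\av{\vS_k}/s$ for the quantum moments.

\textit{Master equation and properties.---} The friction in Eq.~\eqref{eq:qllg} opposes every change of $\varrho$, whereas Gilbert's friction opposes the motion of the local moments. We therefore keep only the components of $\dot\varrho$ along the spin operators. This gives the projected q-LLG (pq-LLG) equation
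\begin{equation}
\dot\varrho=i[\varrho,H]+\frac{i\alpha}{s}\sum_k\big[\varrho,\Tr(\dot\varrho\,\vS_k)\cdot\vS_k\big].
\label{eq:pq}
\end{equation}
Neither $\varrho$ nor $H$ is factorized. For $s=\frac12$, the damping term is $i\alpha\sum_k[\varrho,\dot\varrho_k]$, with $\varrho_k$ the reduced states. Equations \eqref{eq:qllg} and \eqref{eq:pq} thus coincide for a single spin $\frac12$. Friction through a self-consistent field is an old idea, used by Albrecht for a particle \cite{albrecht75} and by Ho, Khanna, and Choi for a uniform magnetization \cite{ho04,saradzhev07}. Equation \eqref{eq:pq} applies it site by site to an entangled state.

The identity $i[\va\cdot\vS,\vS]=\va\times\vS$ turns Eq.~\eqref{eq:pq} into
\begin{equation}
\dot\vm_k=\vtau_k-\alpha\,\vm_k\times\dot\vm_k,\qquad
\vtau_k=\frac1s\av{i[H,\vS_k]} .
\label{eq:gilbert}
\end{equation}
This is Gilbert's law with the exact quantum torque $\vtau_k$, and it holds in every state. It also determines the equation: among damping terms $i[\varrho,\mathcal G(\dot\varrho)]$ with a fixed linear map $\mathcal G$, only the one in Eq.~\eqref{eq:pq} yields Eq.~\eqref{eq:gilbert} for all $\varrho$ and $H$ (Theorem~1).

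Equation \eqref{eq:pq} has a unique solution for all times, along which the eigenvalues of $\varrho$ are constant (Lemma~1). Positivity, purity, and all entropies are therefore conserved, as for q-LLG. The energy decreases at the rate set by Gilbert's dissipation function,
\begin{equation}
\frac{d\av H}{dt}=-\alpha s\sum_k\dot\vm_k\cdot\vtau_k=-\alpha s\sum_k|\dot\vm_k|^2 .
\label{eq:energy}
\end{equation}
If all transitions of $H$ have distinct frequencies and couple to some spin component, almost every state relaxes to the lowest-energy state with the same spectrum (Theorem~2).

Unlike q-LLG, pq-LLG keeps uncoupled subsystems independent. If $H=H_A+H_B$, tracing out $B$ leaves Eq.~\eqref{eq:pq} for $\varrho_A$ and $H_A$, even when $A$ and $B$ are entangled. This is the separability discussed in Ref.~\cite{polchinski91}. In particular, uncoupled spins obey LLG exactly in every state, with Gilbert parameter $\alpha|\vm_k|$. By contrast, let Eq.~\eqref{eq:qllg} with $\kappa=\alpha$ and $H=-bS_1^z$ act on a spin-$\frac12$ singlet. The second spin, which feels neither a field nor a coupling, then acquires $m_2^z=-\tanh(\lambda bt)$.

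\textit{Connection to classical LLG and q-LLG.---} Let $\delta(t)=\max_k|\vm_k(t)-\vn_k(t)|$ be the distance between a solution of Eq.~\eqref{eq:pq} and a solution of Eq.~\eqref{eq:llg}. Our main result is that, for the initial state $\ket{\vn(0)}$,
\begin{equation}
\delta(t)\le\frac{\Lambda t}{zs}\,e^{(b+8\Lambda)t}.
\label{eq:main}
\end{equation}
Theorem~3 extends this to arbitrary mixed and entangled initial states. The bound contains neither $N$ nor $\alpha$. Classical LLG dynamics thus emerges at large spin, and also at large coordination number for any spin, including $s=\frac12$. The order $1/(zs)$ cannot be improved in general. At fixed $N$, the convergence as $s\to\infty$ is uniform over all $t\ge0$ if the classical trajectory tends to a unique energy minimum.

The q-LLG equation behaves differently. Its pure-state solution is \cite{liu24}
\begin{equation}
\ket{\psi(t)}\propto e^{\zeta tH}\ket{\psi(0)},\qquad \zeta=-\frac{i}{1+i\kappa}.
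\label{eq:pure}
\end{equation}
The damping force on $\vm_k$ is therefore proportional to the covariance of $\vS_k/s$ with $H$. In a coherent state this gives the LL damping term \cite{ataei26c}. But $H$ is of order $s$, so correlations of order $1/s$ change the force at leading order, and interactions create such correlations at once. Graefe and Schubert \cite{graefe11} identified this feedback of the width of a wave packet on its center for non-Hermitian Hamiltonians. Here it means that $|\vm_k|\to1$ does not imply LLG motion.

To quantify the effect, take $\kappa=\alpha$ and start from $\ket{\vn(0)}$. Let $\ve_k=(\ve_k^1+i\ve_k^2)/\sqrt2$, where $(\ve_k^1,\ve_k^2,\vn_k(0))$ is a right-handed orthonormal frame. We find
\begin{align}
\ve_k\cdot[\vm_k(t)-\vn_k(t)]&=-\lambda\zeta d_k t^2+O(t^3+t^2/\sqrt s),\nonumber\\
d_k&=-\sum_l(\ve_k\cdot J_{kl}\ve_l)(\bar\ve_l\cdot\vB_l),
\label{eq:defect}
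\end{align}
with $\vB_l$ evaluated at $t=0$ and error constants independent of $s$. If spin $k$ is coupled to any other spin, then $d_k\ne0$ for almost all initial directions, and no choice of $\kappa(s)$ restores the limit (Theorem~4). Thus q-LLG has damped LLG dynamics as its large-spin limit if and only if all $J_{kl}$ vanish.

One might hope to cure this with further commutators of $\varrho$, $\dot\varrho$, and $H$, as in the nested-commutator equations of Ref.~\cite{azimi26}. This is impossible. Any such equation is covariant under a joint unitary transformation of $\varrho$ and $H$. In zero field, $\ket\vn$ and $\ket{-\vn}$ have the same energy distribution, so a covariant equation makes them lose energy identically. Classically they need not, because the two configurations precess in opposite senses along their energy surfaces. A dimer with any nonzero DM interaction is a counterexample (Theorem~5). An equation with the LLG limit must therefore use more than $\varrho$ and $H$, as Eq.~\eqref{eq:pq} does through the $\vS_k$.

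\textit{Dynamics of a spin dimer.---} The comparison can be made for all times when
\begin{equation}
H=-b(S_1^x+S_2^x)+\frac Js\,\vS_1\cdot\vS_2 .
\label{eq:dimer}
\end{equation}
We start from $\vn_{1,2}=(\tanh u_0,0,\pm1/\cosh u_0)$, where $u_0\ge0$ and $b\ge0$ are not both zero. The case $u_0=0$ is the N\'eel geometry studied in Ref.~\cite{liu24}. Let $x(t)$ be the common $x$ component of the two moments. The LLG equation, and hence pq-LLG as $s\to\infty$, gives
\begin{equation}
\artanh x(t)=u_0+\lambda\int_0^t[b-2Jx(t')]\,dt' .
\label{eq:dimercl}
\end{equation}
The $s\to\infty$ limit of q-LLG with $\kappa=\alpha$ is instead (Theorem~6)
\begin{equation}
\artanh x(t)=u_0+\lambda t\,[b-2Jx(t)] .
\label{eq:dimerq}
\end{equation}
This is a Curie-Weiss equation of state, in which time plays the role of inverse temperature. For $b=0$ and $J>0$, Eq.~\eqref{eq:dimercl} gives a decay proportional to $e^{-2\lambda Jt}$, while Eq.~\eqref{eq:dimerq} gives $x\simeq u_0/(2\lambda Jt)$ at long times. No constant rescaling of time or damping removes this difference. It also persists at weak damping, since both laws depend on $\alpha$ only through $\lambda t$.

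Correcting the classical limit does not remove the quantum behavior at small spin. Take $s=\frac12$, $J>0$, and $0\le b\le J$. For every $\alpha>0$, pq-LLG carries $\ket{\!\uparrow\downarrow}$ to the singlet (Theorem~7). Both moments are quenched, and the spins end up maximally entangled. This is the spinless state found in Ref.~\cite{liu24}, now obtained from an equation that also has the LLG limit.

\textit{Conclusions and outlook.---} We have shown that q-LLG does not reduce to LLG for interacting spins, and that no unitarily covariant equation does so in general. The pq-LLG equation conserves the same spectral quantities, treats uncoupled subsystems independently, and follows LLG up to an error of order $1/(zs)$. It remains phenomenological and nonlinear. It also leaves undamped any motion that is invisible in all local moments, so Eq.~\eqref{eq:qllg} remains the more general tool for finding ground states \cite{ataei26a}. For modeling magnetization dynamics, Eq.~\eqref{eq:pq} has the advantage that its damping is a local field, which can be added to any solver for unitary many-body evolution. Thermal noise and nonlocal damping tensors are natural next steps.

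\onecolumngrid
\newpage
\begin{center}
{\large\bf Supplemental Material}
\end{center}

\section{Existence of solutions and uniqueness of the damping term}

\textit{Lemma 1.---}For every initial state, Eq.~\eqref{eq:pq} has a unique solution for all $t$, and $\varrho(t)$ is unitarily equivalent to $\varrho(0)$.

\medskip
\textit{Proof.---}For real vectors,
\begin{equation}
|\mathbf v+\alpha\,\vm\times\mathbf v|^2=|\mathbf v|^2+\alpha^2|\vm\times\mathbf v|^2\ge|\mathbf v|^2 .
\label{eq:inv}
\end{equation}
Hence $\mathbf v_k+\alpha\vm_k\times\mathbf v_k=\vtau_k$ has a unique solution $\mathbf v_k(\varrho)$, which is smooth in $\varrho$. By Eq.~\eqref{eq:gilbert}, every solution of Eq.~\eqref{eq:pq} solves
\begin{equation}
\dot\varrho=i\Big[\varrho,H+\alpha\sum_k\mathbf v_k(\varrho)\cdot\vS_k\Big].
\label{eq:explicit}
\end{equation}
Conversely, Eq.~\eqref{eq:explicit} gives $\dot\vm_k=\vtau_k-\alpha\vm_k\times\mathbf v_k=\mathbf v_k$, and so implies Eq.~\eqref{eq:pq}. Its right-hand side is a smooth vector field tangent to the compact orbit $\{U\varrho(0)U^\dagger\}$. \qed

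\bigskip
\textit{Theorem 1.---}Let $N\ge2$, and let $\mathcal G$ be a linear map from traceless Hermitian operators to Hermitian operators. Suppose that $\dot\varrho=i[\varrho,H+\mathcal G(\dot\varrho)]$ implies Eq.~\eqref{eq:gilbert} for every state $\varrho$ and every Hermitian $H$. Then $\mathcal G(X)$ differs from $\mathcal G_0(X)=(\alpha/s)\sum_k\Tr(X\vS_k)\cdot\vS_k$ by a multiple of the identity.

\medskip
\textit{Proof.---}Fix a component $S$ of one of the spins, and put $C(X)=i[\mathcal G(X)-\mathcal G_0(X),S]$. Any $X=i[\varrho,K]$ with Hermitian $K$ is a velocity at $\varrho$ for $H=K-\mathcal G(X)$. For such $X$, Eq.~\eqref{eq:gilbert} says that $\Tr[\varrho\,C(X)]=0$.

Let $X$ be traceless, and let $\psi$ be a unit vector with $\bra\psi X\ket\psi=0$. The compression of $X$ to $\psi^\perp$ is again traceless, so by induction $\psi$ extends to an orthonormal basis in which $X$ has zero diagonal. If $\varrho$ is diagonal in this basis with distinct eigenvalues, then $X$ has the form $i[\varrho,K]$. Letting $\varrho\to\ket\psi\bra\psi$ gives $\bra\psi C(X)\ket\psi=0$.

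By linearity, there is thus a number $\chi_\psi$ such that $\bra\psi C(X)\ket\psi=\chi_\psi\bra\psi X\ket\psi$ for all traceless $X$. Summing over an orthonormal basis and using $\Tr C(X)=0$ shows that $\chi$ takes the same value on orthogonal vectors. The dimension is at least four, so any two vectors are orthogonal to a common third one. Hence $\chi$ is constant and $C(X)=\chi X$. Since $\Tr[S\,C(S)]=0$, we get $\chi=0$. Thus $\mathcal G(X)-\mathcal G_0(X)$ commutes with all spin operators, and Schur's lemma completes the proof. \qed

\section{Relaxation}

The next statement is the counterpart of the energy ordering found for q-LLG in Ref.~\cite{ataei26b}. The argument is of a type familiar from Lyapunov control \cite{wang10}.

\bigskip
\textit{Theorem 2.---}Let $\alpha>0$. Suppose that $H$ has simple eigenvalues $E_p$, that the differences $E_p-E_q$ ($p\ne q$) are distinct, and that for each $p\ne q$ some $\bra p\vS_k\ket q$ is nonzero. Then every solution of Eq.~\eqref{eq:pq} converges to a state that commutes with $H$. For almost every initial state on each unitary orbit, the populations of the limit are non-increasing in energy.

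\medskip
\textit{Proof.---}By Eq.~\eqref{eq:energy} and LaSalle's invariance principle, the limit set consists of trajectories on which all $\dot\vm_k$ vanish. These solve the undamped equation, so $\sum_{p,q}\varrho_{pq}e^{-i(E_p-E_q)t}\bra q\vS_k\ket p$ is constant. The hypotheses force $\varrho_{pq}=0$ for $p\ne q$. The orbit contains finitely many diagonal states and the limit set is connected, so the solution converges to one of them, $\varrho_*$.

Now linearize the flow on the orbit at $\varrho_*$. Tangent vectors $X$ have zero diagonal. Since $\varrho_*$ is a critical point of $\av H$, the second-order part of Eq.~\eqref{eq:energy} reads $\frac d{dt}E^{(2)}(X)=-(\alpha/s)\sum_k|\Tr(\dot X\vS_k)|^2$, where $E^{(2)}$ is the quadratic part of the energy. An eigenvalue on the imaginary axis would give a nonzero periodic or constant solution $X(t)$. Along it $\Tr(\dot X\vS_k)=0$, hence $\dot X=i[X,H]$, and the argument above gives $X=0$. Thus $\varrho_*$ is hyperbolic.

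If two populations of $\varrho_*$ are inverted, an arbitrarily small rotation between the two levels lowers the energy, so $\varrho_*$ is not a sink. Its stable manifold then has positive codimension and measure zero. \qed

\medskip
The hypotheses hold, for example, for two spins $\frac12$ with $H=-b_1S_1^z-b_2S_2^z+J_zS_1^zS_2^z+J_xS_1^xS_2^x$, generic $b_1,b_2,J_z$, and small $J_x\neq0$.

\section{Classical limit of pq-LLG dynamics}

Put $\epsilon=1/(zs)$, $\ell=\max_k(1-|\vm_k|)$, and $\vY_k=\vS_k/s-\vm_k$. For the Hamiltonian \eqref{eq:H}, the torque is
\begin{equation}
\vtau_k=\vm_k\times\vB_k(\vm)+\vc_k,\qquad \vc_k=-\sum_l\av{\vY_k\times J_{kl}\vY_l}.
\label{eq:torque}
\end{equation}
We control the correlation term $\vc_k$ by the loss of length $\ell$, in the spirit of Pickl's counting method for bosons \cite{pickl11} and its use on lattices of large coordination number \cite{farhat25}.

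\bigskip
\textit{Lemma 2.---}In every state, $|\vc_k|\le\Lambda(8\ell+\epsilon)$.

\medskip
\textit{Proof.---}Write $\|X\|_\varrho=\av{X^\dagger X}^{1/2}$ and $\vm_k=|\vm_k|\mathbf u_k$, with $\mathbf u_k$ a unit vector. For real $\va$, define
\begin{equation}
A_k(\va)=\tfrac12(\va+i\,\mathbf u_k\times\va)\cdot\vY_k,
\qquad\text{so that}\qquad \va\cdot\vY_k=A_k(\va)+A_k(\va)^\dagger .
\end{equation}
In axes where $\mathbf u_k=(0,0,1)$ and $\va=(a_1,0,a_3)$, we have $A_k=\frac12(a_1S_k^+/s+a_3Y_k^z)$. The operator inequality $S^-S^+=(s-S^z)(s+1+S^z)\le2s(s-S^z)$ gives $\|S_k^+/s\|_\varrho^2\le2\ell$. Also, $\|Y_k^z\|_\varrho^2\le1-|\vm_k|^2\le2\ell$. Moreover, $[A_k,A_k^\dagger]=[\va\times(\mathbf u_k\times\va)]\cdot\vS_k/(2s^2)$. Therefore
\begin{equation}
\|A_k(\va)\|_\varrho\le|\va|\sqrt\ell,\qquad
\big\|[A_k(\va),A_k(\va)^\dagger]\big\|\le\frac{|\va|^2}{2s}.
\label{eq:Abounds}
\end{equation}

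For unit vectors $\va$ and $\va'$, let $P=\va\cdot\vY_k$ and $Q=\sum_l\va'\cdot J_{kl}\vY_l$. Then $Q=R+R^\dagger$ with $R=\sum_lA_l(J_{kl}^T\va')$. Equation \eqref{eq:Abounds} gives $\|R\|_\varrho\le\Lambda\sqrt\ell$. Operators on different sites commute, so it also gives $\av{[R,R^\dagger]}\le\sum_l\|J_{kl}\|^2/(2s)\le\Lambda^2\epsilon/2$. Hence
\begin{equation}
\|Q\|_\varrho^2\le2\|R\|_\varrho^2+2\|R^\dagger\|_\varrho^2
=4\|R\|_\varrho^2+2\av{[R,R^\dagger]}\le\Lambda^2(4\ell+\epsilon).
\end{equation}
Since $Q$ commutes with $A_k(\va)$, the Cauchy-Schwarz inequality yields
\begin{equation}
|\av{PQ}|=2|\re\av{QA_k(\va)}|\le\Lambda\sqrt{4\ell(4\ell+\epsilon)}\le\Lambda(4\ell+\epsilon/2).
\label{eq:PQ}
\end{equation}
The component of $\vc_k$ along any unit vector is a difference of two such terms. \qed

\bigskip
\textit{Theorem 3.---}Let $\varrho(t)$ solve Eq.~\eqref{eq:pq} with the Hamiltonian \eqref{eq:H} and any initial state, and let $\vn(t)$ solve Eq.~\eqref{eq:llg}. For all $N$, $s$, $\alpha\ge0$, and $t\ge0$,
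\begin{equation}
\delta(t)\le\Big[\delta(0)+\Lambda t\Big(8\delta(0)+\frac1{zs}\Big)\Big]e^{(b+8\Lambda)t}.
\label{eq:general}
\end{equation}

\medskip
\textit{Proof.---}The Gilbert term is orthogonal to $\vm_k$, so Eqs.~\eqref{eq:gilbert} and \eqref{eq:torque} give $\vm_k\cdot\dot\vm_k=\vm_k\cdot\vc_k$. The Lipschitz function $|\vm_k(t)|$ therefore changes at a rate of at most $|\vc_k|$. By Lemma~2, $w=8\ell+\epsilon$ satisfies $w(t)\le w(0)+8\Lambda\int_0^tw\,dt'$. Gr\"onwall's inequality then gives
\begin{equation}
|\vc_k(t)|\le\Lambda w(t)\le\Lambda w(0)e^{8\Lambda t}.
\end{equation}

Next, subtract Eq.~\eqref{eq:llg} from Eq.~\eqref{eq:gilbert}. With $\boldsymbol\delta_k=\vm_k-\vn_k$,
\begin{equation}
\dot{\boldsymbol\delta}_k+\alpha\,\vm_k\times\dot{\boldsymbol\delta}_k
=\boldsymbol\delta_k\times[\vB_k(\vn)-\alpha\dot\vn_k]-\vm_k\times\sum_lJ_{kl}\boldsymbol\delta_l+\vc_k .
\end{equation}
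By Eq.~\eqref{eq:llg}, $\dot\vn_k$ is orthogonal to $\vB_k-\alpha\dot\vn_k$, so $|\vB_k-\alpha\dot\vn_k|\le|\vB_k|\le b+\Lambda$. Equation \eqref{eq:inv} and $|\vm_k|\le1$ now give
\begin{equation}
|\dot{\boldsymbol\delta}_k|\le(b+2\Lambda)\delta+\Lambda w(0)e^{8\Lambda t}.
\end{equation}
A second use of Gr\"onwall's inequality yields $\delta(t)\le[\delta(0)+\Lambda t\,w(0)]e^{(b+8\Lambda)t}$. Finally, $\ell(0)\le\delta(0)$ because $|\vn_k|=1$. \qed

\bigskip
The order $1/(zs)$ is attained already at $\alpha=0$. Take $\vb_k=0$, put $J_{kl}=(\Lambda/z)\,\mathrm{diag}(0,0,1)$ on the bonds of a $z$-regular graph, and align all spins along $x$. The classical spins stay at rest. The commuting Ising terms give $\delta(t)=1-\cos^{2zs}[\Lambda t/(2zs)]\simeq\Lambda^2t^2/(4zs)$.

Single-ion anisotropy can be included by allowing symmetric $J_{kk}\ne0$ in $H$, $\Lambda$, and $z$. Then $\vc_k$ is the real part of the expression in Eq.~\eqref{eq:torque}, and $\re\av{PQ}$ acquires the extra term $\re\av{[A_k,Q]}$, of size at most $\|J_{kk}\|/(2s)$. Theorem~3 then holds with $\max_k\|J_{kk}\|/(s\Lambda)$ added to $1/(zs)$.

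We also note that, at fixed $N$ and for any sequence of states with $s\to\infty$,
\begin{equation}
\vm_k\to\vn_k\ \text{for all }k\quad\Longrightarrow\quad\av H/s\to h(\vn),
\label{eq:econv}
\end{equation}
because $\av{\vY_k^2}=1+1/s-|\vm_k|^2\to0$.

This gives the uniformity in time stated in the main text. Suppose $\delta(0)=0$, and let $\vn(t)$ tend to the unique global minimizer $\vn^*$ of $h$. Denote by $\mathbb E_t$ the average over the Husimi distribution of $\varrho(t)$. The upper symbol of $\vS_k$ is $(s+1)\vn_k$ \cite{lieb73}, so $\vm_k=\mathbb E_t[\vn_k]+O(1/s)$ and $\av H/s=\mathbb E_t[h]+O(1/s)$. Given $\eta>0$, choose $T$ with $h(\vn(T))<h(\vn^*)+\eta$. By Theorem~3 and Eqs.~\eqref{eq:energy} and \eqref{eq:econv}, $\mathbb E_t[h]<h(\vn^*)+2\eta$ for all $t\ge T$ once $s$ is large. By compactness, $\vm(t)$ and $\vn(t)$ then stay within a distance of $\vn^*$ that vanishes with $\eta$. Together with Theorem~3 on $[0,T]$, this gives $\sup_{t\ge0}\delta(t)\to0$.

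\section{Large-spin behavior of q-LLG dynamics}

A mismatch of derivatives at $t=0$ disproves convergence only if the Taylor remainder is bounded uniformly in $s$. We obtain such a bound from a cluster expansion, following the standard method of Refs.~\cite{kotecky86,wild23}.

\bigskip
\textit{Lemma 3.---}Let $\vm_k(t)$ be computed from Eq.~\eqref{eq:pure} with $\ket{\psi(0)}=\ket\vn$. For all $s$, $N$, and real $\kappa$, each component of $\vm_k(t)$ extends analytically to the complex disk $|t|\le t_0=1/[10(b+3\Lambda)]$ and is bounded there by $3$.

\medskip
\textit{Proof.---}Represent each $\vS_k$ as the total spin of $2s$ qubits, so that $\ket\vn$ is a product state of qubits. Then $H=\sum_\omega V_\omega$, where $\omega$ runs over single qubits and pairs. A single-qubit term has norm at most $b/2$, and a pair term between sites $k$ and $l$ has norm at most $3\|J_{kl}\|/(4s)$. Thus $\sum_{\omega\ni p}\|V_\omega\|\le(b+3\Lambda)/2$ for every qubit $p$. The numbers $y_\omega=2(e^{2t_0\|V_\omega\|}-1)$ therefore obey $\sum_{\omega\ni p}y_\omega\le2(e^{0.1}-1)<\frac14$.

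Call a set $\Gamma$ of terms a cluster at $p$ if it is empty, or if it is connected and touches $p$. Let $T_n$ be the maximum over $p$ of $\sum_\Gamma\prod_{\omega\in\Gamma}y_\omega$, summed over clusters at $p$ with at most $n$ terms. Removing the terms that contain $p$ splits a cluster into connected pieces. Each piece is a cluster at the other end of a removed pair, and we assign it to one such pair. This gives $T_n\le\max_p\prod_{\omega\ni p}(1+y_\omega T_{n-1})\le e^{T_{n-1}/4}$. Since $T_0=1$ and $e^{3/8}<\frac32$, all $T_n\le\frac32$.

For a set $U$ of qubits, let $H_U=\sum_{\omega\subset U}V_\omega$. For an operator $O$ on a qubit $p\in U$ with $\|O\|\le1$, put $Z_U^O=\bra\vn e^{\bar\zeta tH_U}Oe^{\zeta tH_U}\ket\vn$, and write $Z_U$ when $O=\mathbb 1$. Expand both exponentials, and group the products by the connected cluster $\Gamma$ that their terms form at $p$. The remaining terms act on other qubits, so the expectation value factorizes:
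\begin{equation}
Z_U^O=\sum_\Gamma g^O(\Gamma)\,Z_{U\setminus(\{p\}\cup\,\mathrm{supp}\,\Gamma)},\qquad
|g^O(\Gamma)|\le\prod_{\omega\in\Gamma}\frac{y_\omega}2 .
\end{equation}
Here $g^O(\Gamma)$ collects the products in which exactly the terms of $\Gamma$ occur, each at least once. Its bound follows by replacing every operator by its norm and using $|\zeta|\le1$.

We claim that $|Z_U|\ge\frac12|Z_{U\setminus p}|>0$ for all $U$ and $p\in U$, where $Z_\emptyset=1$. Assume this for smaller sets. A cluster covers at most $|\Gamma|$ qubits besides $p$, so its contribution to $Z_U^O/Z_{U\setminus p}$ is at most $\prod_{\omega\in\Gamma}y_\omega$ in modulus. Hence $|Z_U/Z_{U\setminus p}-1|\le\frac12$, which proves the claim, and $|Z_U^O/Z_{U\setminus p}|\le\frac32$. It follows that $|Z_U^O/Z_U|\le3$. When $U$ contains all qubits and $O$ is a Pauli operator on a qubit of site $k$, this ratio is a component of $\vm_k(t)$. \qed

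\bigskip
\textit{Lemma 4.---}If $J_{kl}\ne0$ for some $l$, then $d_k$ in Eq.~\eqref{eq:defect} is nonzero for almost all $\vn$.

\medskip
\textit{Proof.---}The function $|d_k|^2$ is independent of the frames and real analytic in $\vn$. It suffices to show that it does not vanish identically, so suppose that it does. Separating the term $-J_{kl}^T\vn_k$ from $\vB_l$ gives
\begin{equation}
d_k=\ve_k\cdot(\mathbf p+M\vn_k),\qquad M=\sum_lJ_{kl}\ve_l\bar\ve_l^{\,T}J_{kl}^T,
\end{equation}
where $\mathbf p\in\mathbb C^3$ and the Hermitian matrix $M$ do not depend on $\vn_k$. The imaginary part of $M$ acts as a cross product. Because
\begin{equation}
\ve_k\cdot(\vn_k\times\mathbf v)=i\,\ve_k\cdot\mathbf v,
\label{eq:frame}
\end{equation}
it can be absorbed into $\mathbf p$. We may therefore replace $M$ by its real part $M'=\frac12\sum_lJ_{kl}(1-\vn_l\vn_l^T)J_{kl}^T$.

Choose $\vn_k$ equal to plus and minus an eigenvector of $M'$. The two frame vectors are complex conjugates, so $d_k=0$ forces $\mathbf p$ to be parallel to that eigenvector. Two orthogonal eigenvectors give $\mathbf p=0$. Then $M'\vn_k$ is parallel to $\vn_k$ for all $\vn_k$, so $M'$ is a multiple of the identity.

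Changing one $\vn_l$ to $\vn_l'$ changes $M'$ by a matrix of rank at most two. This matrix is a multiple of the identity, so it vanishes, and $J_{kl}\vn_l'=\pm J_{kl}\vn_l$. The image of the unit sphere under $J_{kl}$ is thus finite, connected, and symmetric about the origin. Hence $J_{kl}=0$ for all $l$, a contradiction. \qed

\bigskip
\textit{Theorem 4.---}Fix $N$, the fields, the couplings, and $\alpha>0$, and start q-LLG from $\ket{\vn(0)}$. For $\kappa=\alpha$, Eq.~\eqref{eq:defect} holds for $0\le t\le t_0/2$. If $J_{kl}\ne0$ for some $l$, then for almost all $\vn(0)$ there is no choice of $\kappa(s)$ and no $T>0$ such that $\vm_k(t)\to\vn_k(t)$ for all $t\in[0,T]$ as $s\to\infty$.

\medskip
\textit{Proof.---}Frames, fields, and expectation values refer to $t=0$. Put $a_k=\ve_k\cdot\vS_k/\sqrt s$ and $\nu_k=s-\vn_k\cdot\vS_k$. Both annihilate $\ket\vn$, and $a_k^\dagger$ raises the eigenvalue $\nu$ of $\nu_k$ by one, with amplitude $[(\nu+1)(1-\nu/2s)]^{1/2}$. Inserting $\vS_k=(s-\nu_k)\vn_k+\sqrt s(\bar\ve_ka_k+\ve_ka_k^\dagger)$ into Eq.~\eqref{eq:H} gives $\tilde H\equiv H-sh=\sqrt sH_1+H_2+s^{-1/2}H_3+s^{-1}H_4$, with
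\begin{align}
H_1&=\sum_k(f_ka_k^\dagger+\bar f_ka_k),\qquad
H_2=\sum_kF_{kk}\nu_k+\sum_{k\ne l}F_{kl}a_k^\dagger a_l+\frac12\sum_{k,l}(G_{kl}a_k^\dagger a_l^\dagger+\text{H.c.}),\nonumber\\
f_k&=-\ve_k\cdot\vB_k,\qquad
F_{kl}=\delta_{kl}\,\vn_k\cdot\vB_k+\ve_k\cdot J_{kl}\bar\ve_l,\qquad
G_{kl}=\ve_k\cdot J_{kl}\ve_l .
\end{align}
The terms $H_3$ and $H_4$ are polynomials in $a,a^\dagger,\nu$ with coefficients independent of $s$. Note that $d_k=(G\bar f)_k$.

Let $\mu_k(t)=\ve_k\cdot\vm_k(t)$. Equation \eqref{eq:pure} gives $\mu_k(0)=0$, $\dot\mu_k(0)=\zeta f_k$, and
\begin{equation}
\ddot\mu_k(0)=s^{-1/2}\big(\zeta^2\av{a_k\tilde H^2}+2|\zeta|^2\av{\tilde Ha_k\tilde H}\big).
\end{equation}
The terms of order $\sqrt s$ contain three ladder operators and vanish. At order one, we have $\av{a_kH_2H_1}=(Ff)_k$, $\av{a_kH_1H_2}=\av{H_1a_kH_2}=d_k$, and $\av{H_2a_kH_1}=0$. Lemma~3 and Cauchy's estimates bound the Taylor remainder. Thus, uniformly in $s$ and $\kappa$,
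\begin{equation}
\mu_k(t)=\zeta f_kt+\tfrac12\big[\zeta^2(Ff)_k+(\zeta^2+2|\zeta|^2)d_k\big]t^2+O(t^3+t^2/\sqrt s).
\label{eq:qexp}
\end{equation}

For the classical motion, let $\xi_k(t)=\ve_k\cdot\vn_k(t)$, so that $\vn_k(t)=\vn_k(0)+\bar\ve_k\xi_k+\ve_k\bar\xi_k+O(t^2)$. Projecting Eq.~\eqref{eq:llg} on $\ve_k$ and using Eq.~\eqref{eq:frame} gives $(1+i\alpha)\dot\xi=-i(f+F\xi+G\bar\xi)+O(t^2)$. With $\zeta_\alpha=-i/(1+i\alpha)$, it follows that
\begin{equation}
\xi_k(t)=\zeta_\alpha f_kt+\tfrac12\big[\zeta_\alpha^2(Ff)_k+|\zeta_\alpha|^2d_k\big]t^2+O(t^3).
\label{eq:cexp}
\end{equation}
For $\kappa=\alpha$, the difference of the two expansions is Eq.~\eqref{eq:defect}, because $\frac12(\zeta^2+|\zeta|^2)=\zeta\re\zeta=-\lambda\zeta$.

Now let $\kappa$ depend on $s$, and pass to a subsequence along which $\zeta$ converges. For almost all $\vn(0)$ we have $f_k\ne0$ and, by Lemma~4, $d_k\ne0$. If $\mu_k\to\xi_k$ on $[0,T]$, the linear terms force $\zeta\to\zeta_\alpha$. The quadratic terms then force $\lambda\zeta_\alpha d_k=0$, which is false. \qed

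\medskip
If all $J_{kl}$ vanish, Eq.~\eqref{eq:pure} maps coherent states to coherent states. The first-order terms of Eqs.~\eqref{eq:qexp} and \eqref{eq:cexp} then agree at every instant for $\kappa=\alpha$, so LLG holds exactly.

\section{Unitarily covariant equations}

\textit{Theorem 5.---}For each $s$, let $\Phi_t$ be any rule that assigns a state $\varrho(t)=\Phi_t(\varrho_0,H)$ to an initial state and a Hamiltonian. Suppose that $\Phi_t(U\varrho_0U^\dagger,UHU^\dagger)=U\Phi_t(\varrho_0,H)U^\dagger$ for all unitary $U$. Take $\alpha>0$, any $J$, any $D\ne0$, and
\begin{equation}
H=\frac1s\big[J\,\vS_1\cdot\vS_2+D\,(\vS_1\times\vS_2)^z\big],\qquad
\vn_1=\frac{(1,0,1)}{\sqrt2},\qquad\vn_2=(1,0,0).
\end{equation}
Then, for at least one of the initial states $\ket{\pm\vn}$, the moments fail to converge to the LLG solution as $s\to\infty$ on every interval $[0,T]$.

\medskip
\textit{Proof.---}Time reversal commutes with $H$ and maps $\ket\vn$ to $\ket{-\vn}$, up to a phase. The projections of these two states on each eigenspace of $H$ therefore have equal norms. Hence some unitary $U$ commutes with $H$ and maps $\ket\vn$ to $\ket{-\vn}$. By covariance, the two quantum trajectories have equal energies at all times. If both converged to LLG on $[0,T]$, Eq.~\eqref{eq:econv} would make the two classical energies $h_\pm(t)$ equal there.

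Classically, $\dot h=-\lambda W$ with $W=\sum_k|\vn_k\times\vB_k|^2$, and $(1+\alpha^2)\dot\vn_k=\vn_k\times\vB_k-\alpha\,\vn_k\times(\vn_k\times\vB_k)$. Under $\vn\to-\vn$, the function $W$ and the precession term are even, while the damping term is odd. The damping term thus contributes equally to $\ddot h_+$ and $\ddot h_-$, and
\begin{equation}
\ddot h_+(0)-\ddot h_-(0)=-\frac{2\lambda}{1+\alpha^2}\,W',
\end{equation}
where the prime denotes the derivative along $\vn_k'=\vn_k\times\vB_k$ at the configuration $+\vn$. For this dimer,
\begin{equation}
W=2(J^2+D^2)-D^2\big[(n_1^z)^2+(n_2^z)^2\big]-2h^2 .
\end{equation}
At the chosen point, $h'=0$, $n_2^z=0$, and $\vB_1=(-J,D,0)$, so that $(n_1^z)'=D/\sqrt2$ and $W'=-D^3$. Therefore
\begin{equation}
h_+(t)-h_-(t)=\frac{\alpha D^3}{(1+\alpha^2)^2}\,t^2+O(t^3),
\end{equation}
which is nonzero for small $t>0$. \qed

\section{The Heisenberg dimer}

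The Hamiltonian \eqref{eq:dimer} and the initial data are invariant under exchange of the spins combined with a $\pi$ rotation about the $x$ axis. Hence $m_1^x=m_2^x$, and classically $\vn_1+\vn_2=(2x,0,0)$. Equation \eqref{eq:llg} then gives $\dot x=\lambda(b-2Jx)(1-x^2)$, which is Eq.~\eqref{eq:dimercl}.

\bigskip
\textit{Theorem 6.---}Let $\kappa=\alpha$, and fix $t\ge0$ with $u=u_0+\lambda bt>0$. As $s\to\infty$, the q-LLG moment $m_1^x(t)$ converges to the unique root $x_*\in(0,1)$ of Eq.~\eqref{eq:dimerq}.

\medskip
\textit{Proof.---}The initial state is proportional to $e^{u_0S^x}\ket{s,-s}$, where $S^x=S_1^x+S_2^x$. The N\'eel state has $S^z=0$, and its Clebsch-Gordan weight on total spin $j=0,\dots,2s$ is
\begin{equation}
c_j^2=\frac{(2j+1)\,[(2s)!]^2}{(2s-j)!\,(2s+j+1)!}.
\end{equation}
Let $r_{jM}\le1$ be the probability of $S^x=M$ in the state with total spin $j$ and $S^z=0$. In particular, $r_{jj}=4^{-j}\binom{2j}{j}\ge1/(2j+1)$. By Eq.~\eqref{eq:pure}, the probability of $(j,M)$ at time $t$ is proportional to
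\begin{equation}
\pi_{jM}=c_j^2\,r_{jM}\exp\big[2uM-\lambda Jt\,j(j+1)/s\big].
\end{equation}
Put $j=2sx$ and $M=2sy$. Stirling's formula gives $\ln\pi_{jM}\le2s\,\phi(x,y)+O(\ln s)$ uniformly, with equality when $M=j$, where
\begin{equation}
\phi(x,y)=2uy-2\lambda Jt\,x^2-(1+x)\ln(1+x)-(1-x)\ln(1-x).
\end{equation}
Since $u>0$, the maximum of $\phi$ on the triangle $|y|\le x\le1$ lies on the edge $y=x$. There, $d\phi/dx=2(u-2\lambda Jt\,x-\artanh x)$. This function is concave, is positive at $x=0$, and tends to $-\infty$ as $x\to1$, so it has exactly one zero $x_*$. The continuous function $\phi$ thus has the unique maximizer $(x_*,x_*)$. There are only $(2s+1)^2$ pairs $(j,M)$, so the probability outside any neighborhood of this point is exponentially small in $s$. Hence $m_1^x=\av{S^x}/(2s)\to x_*$. \qed

\bigskip
\textit{Theorem 7.---}Let $s=\frac12$, $J>0$, $0\le b\le J$, and $\alpha>0$. The pq-LLG solution for the Hamiltonian \eqref{eq:dimer} that starts from $\ket{\!\uparrow\downarrow}$ converges to the singlet $\ket{\Psi_-}$.

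\medskip
\textit{Proof.---}Measured from the singlet, the triplet states $\ket{T_M}$ with $S^x=M$ have energies $E_M=2J-bM\ge J$, and the initial energy is $J$. If $b=J$, the energy drops immediately, because $\vtau_1(0)\ne0$. In all cases, every state in the limit set lies below the lowest triplet in energy. Such a state is pure by Lemma~1, and it has a singlet amplitude $\beta\ne0$. Let $\beta_M$ be its triplet amplitudes.

By LaSalle's principle, trajectories in the limit set are undamped and have constant moments. The operator $\vS_1-\vS_2$ has matrix elements only between the singlet and the triplet, so
\begin{equation}
\av{\vS_1-\vS_2}=2\re\sum_M\bar\beta\,\beta_M\,e^{-iE_Mt}\bra{\Psi_-}\vS_1-\vS_2\ket{T_M}.
\end{equation}
The three vectors $\bra{\Psi_-}\vS_1-\vS_2\ket{T_M}$ are linearly independent, and all $E_M$ are positive. The sum is therefore constant only if all $\beta_M$ vanish. \qed

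\end{document}
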